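\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{A Gambler's Ruin Proof of Sharpness for the Orthant Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Above a critical value of $p$, the cluster of the origin in the orthant model on $\Z^d$ lies in a random translate of a fixed cone. Beekenkamp showed that the size of the translation has an exponential tail. We give a short and self-contained proof of this theorem, based on a single exploration of the cluster and a gambler's ruin estimate. It uses no OSSS inequality, no differential inequality and no correlation inequality.
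\end{abstract}

\maketitle

\section{Introduction and Main Result}

The orthant model, due to Holmes and Salisbury \cite{HS14a,HS14b}, is the following random directed graph on $\Z^d$, $d\geq 2$. Write $e_1,\dots,e_d$ for the standard basis. Each vertex $v$ makes an independent choice: with probability $p$ it sends edges to $v+e_1,\dots,v+e_d$, and with probability $1-p$ it sends edges to $v-e_1,\dots,v-e_d$. The forward cluster $\cC_v$ consists of $v$ and all vertices that can be reached from $v$ along directed edges. We write $v\longrightarrow S$ if $\cC_v$ meets the set $S$.

Every forward cluster is infinite, and the phase transition concerns the directions in which it extends. With $\one:=e_1+\dots+e_d$ and $0\leq\eta<1$, consider the cone
\[
\cK_\eta:=\{x\in\mathbb{R}^d : x\cdot\one\geq\eta\|x\|_1\}
\]
and the associated critical value
\[
\tilde p_c(\eta):=\inf\big\{p : \Prob_p(\cC_0\subseteq -n\one+\cK_\eta\text{ for some }n\in\N)=1\big\}.
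\]
The purpose of this paper is to give a simpler proof of the main theorem of \cite{Bee21}.

\begin{thm}[Beekenkamp]\label{thm}
Let $d\geq2$, $0\leq\eta<1$ and $p>\tilde p_c(\eta)$. There is a constant $c=c(d,\eta,p)>0$ such that the orthant model on $\Z^d$ satisfies
\[
\theta_n(p):=\Prob_p\big(0\longrightarrow(-n\one+\cK_\eta)^c\big)\leq e^{-cn}
\]
for every integer $n\geq0$.
\end{thm}

The planar case goes back to \cite{HS14a}. The theorem is the counterpart of the sharpness of the phase transition in Bernoulli percolation, established by Menshikov \cite{Men86} and by Aizenman and Barsky \cite{AB87}. In general dimension, the only proof of Theorem \ref{thm} that we know of is the one in \cite{Bee21}, which follows the method of Duminil-Copin, Raoufi and Tassion \cite{DRT19}. It applies the OSSS inequality \cite{OSSS05} to a family of two-phase decision trees, derives an inequality for Dini derivatives, and reaches exponential decay by way of an auxiliary critical point and a stretched exponential bound.

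We replace these steps by one inequality: for all $0\leq q<p<1$ and all integers $m,n\geq0$,
\begin{equation}\label{eq:main}
1-\theta_m(q)\leq\exp\Big(-(p-q)(1-p)\,\frac{\theta_{m+n}(p)}{\theta_n(p)}\Big).
\end{equation}
If $\theta_m(q)$ is small for a single $m$, this forces $\theta_{m+n}(p)\leq\frac12\theta_n(p)$ for every $n$.

The idea behind \eqref{eq:main} is as follows. Explore the cluster of $0$ inside $-m\one+\cK_\eta$, and view the conditional $\Prob_p$-probability of leaving $-(m+n)\one+\cK_\eta$ as the fortune of a gambler. The initial fortune is $\theta_{m+n}(p)$, and no stake exceeds $\theta_n(p)/(1-p)$. The game is fair under $\Prob_p$ and favourable under $\Prob_q$. In a favourable game, the probability of ruin is exponentially small in the ratio of the initial fortune to the largest stake. But the gambler is ruined whenever the cluster stays in $-m\one+\cK_\eta$.

The ruin estimate is the classical exponential supermartingale argument associated with de Moivre and Lundberg. The two closest precedents in the sharpness literature concern other models. Swart \cite{Swa18} proves sharpness for the contact process by turning a harmonic function at one parameter into a subharmonic function at another, through an exponential transformation. We use the same device, with a conditional probability in a finite box in place of the harmonic function that he constructs from an eigenmeasure. Vanneuville \cite{Van22,Van23} bounds the conditional probability that the next edge of a cluster exploration is pivotal by a connection probability, and deduces a stochastic domination for Bernoulli percolation. Our bound on the stakes is a version of his observation. Combining the two ideas removes the need for an eigenmeasure or a stochastic domination. It also avoids both steps of the short proof for Bernoulli percolation by Duminil-Copin and Tassion \cite{DT16}, namely a finite-size criterion and a differential inequality from Russo's formula.

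In \cite{Bee21}, Theorem \ref{thm} is used to extend the shape theorem of \cite{HS19b} and the ballisticity result of \cite{HS17} to all $p>\lim_{\eta\downarrow0}\tilde p_c(\eta)$. We do not repeat those deductions. Section \ref{sec:prelim} contains the passage to a monotone model, and Section \ref{sec:proof} contains the proofs of \eqref{eq:main} and Theorem \ref{thm}. None of the cited results is used in them.

\section{Preliminaries}\label{sec:prelim}

Fix $\eta\in[0,1)$, write $\N_0:=\{0,1,2,\dots\}$, and put $H_n:=-n\one+\cK_\eta$ for $n\in\N_0$. The cone $\cK_\eta$ contains $\N_0^d$, and it is closed under addition by the triangle inequality. Hence the sets $H_n$ contain $0$, increase with $n$, and satisfy
\begin{equation}\label{eq:cone}
H_n+\N_0^d\subseteq H_n,\qquad H_m+H_n\subseteq H_{m+n}.
\end{equation}

Under $\Prob_p$, let $\omega=(\omega_v)_{v\in\Z^d}$ be independent $\{0,1\}$-valued variables with mean $p$. The orthant model has the edges $(v,v+e_i)$ when $\omega_v=1$, and the edges $(v,v-e_i)$ when $\omega_v=0$. The \emph{half-orthant model} has the edges $(v,v+e_i)$ for every $v$, together with the edges $(v,v-e_i)$ when $\omega_v=0$. We denote its forward clusters by $\cC_v^*$. This model is monotone: changing $\omega_v$ from $0$ to $1$ only deletes edges.

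As in \cite{Bee21}, we pass from one model to the other by a comparison of Holmes and Salisbury \cite[Theorem 1]{HS19a}. The variant that we need has a short deterministic proof.

\begin{lem}\label{lem}
For every $\omega$, we have $\cC_0^*=\cC_0+\N_0^d$.
\end{lem}

\begin{proof}
The set $D:=\cC_0+\N_0^d$ is contained in $\cC_0^*$, contains $0$, and is closed under the steps $+e_i$. It remains to show that $y-e_i\in D$ whenever $y\in D$ and $\omega_y=0$. Walk from a point of $\cC_0$ to $y$ with steps in $\{e_1,\dots,e_d\}$, and let $z$ be the first vertex of this walk with $\omega_z=0$. The steps leading to $z$ are edges of the orthant model, and so is $(z,z-e_i)$. Thus $z-e_i\in\cC_0$, and $y-e_i=(z-e_i)+(y-z)\in D$.
\end{proof}

By Lemma \ref{lem} and \eqref{eq:cone},
\[
\theta_n(p)=\Prob_p(\cC_0^*\not\subseteq H_n).
\]
From now on, all edges and paths are those of the half-orthant model. Note that $\theta_n(p)>0$ for $p<1$, since $dn+1$ steps in direction $-e_1$ lead from $0$ out of $H_n$.

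\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We first prove \eqref{eq:main}. Fix $0\leq q<p<1$, integers $m,n\geq0$, and a finite box $\Lambda\subset\Z^d$ containing $0$. Let $A$ be the event that some path with all its vertices in $\Lambda$ leads from $0$ to $H_{m+n}^c$.

\subsection{Exploration of the cluster}

Call a vertex \emph{active} if it is unrevealed, lies in $\Lambda\cap H_m$, and is either $0$ or the endpoint of an edge starting at a revealed vertex. Initially nothing is revealed. At each step we reveal $\omega_v$ for the lexicographically first active vertex $v$, and do nothing if there is none. No vertex is active after $N:=|\Lambda|$ steps.

Let $\cF_t$ be the $\sigma$-algebra generated by the first $t$ steps. Each of its atoms is a cylinder event, which prescribes $\omega$ on the revealed set and nowhere else. Define
\[
X_t:=\Prob_p(A\mid\cF_t),\qquad 0\leq t\leq N.
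\]
Since $0<p<1$, this defines $X_t(\omega)$ for every $\omega$, so we may also study it under $\Prob_q$. We have
\begin{equation}\label{eq:ruin}
X_0=\Prob_p(A),\qquad\text{and}\qquad X_N=0\ \text{ on the event }\{\cC_0^*\subseteq H_m\}.
\end{equation}
Indeed, on this event every edge from a revealed vertex ends in $H_m$. At time $N$ its endpoint is not active, so it is either revealed or outside $\Lambda$. Whatever the unrevealed values are, a path from $0$ in $\Lambda$ is therefore confined to the revealed set, which lies in $H_m\subseteq H_{m+n}$.

\subsection{Bound on the stakes}

Fix an atom $B$ of $\cF_t$ on which some vertex is active. Let $R$ be the revealed set and $v$ the next vertex to be revealed. On $B$, the value $X_t$ is the $\Prob_p$-average of the two possible values of $X_{t+1}$, so
\begin{equation}\label{eq:increment}
X_{t+1}-X_t=(p-\omega_v)\Delta,\qquad
\Delta:=\Prob_p(A\mid B,\,\omega_v=0)-\Prob_p(A\mid B,\,\omega_v=1).
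\end{equation}
We claim that
\begin{equation}\label{eq:stake}
0\leq(1-p)\Delta\leq\theta_n(p).
\end{equation}

By monotonicity, $(1-p)\Delta$ is the $\Prob_p$-probability, given $B$, that $\omega_v=0$, that $A$ occurs, and that $A$ would fail if $\omega_v$ were changed to $1$. In such a configuration, take a path realising $A$, and let $u$ be its last vertex in $R\cup\{v\}$, a set which contains $0$. By construction, each vertex of $R$ can be reached from $0$ by a path in $R$. If $u\in R$, we could therefore realise $A$ without visiting $v$, a contradiction. So $u=v$, and some path from $v$ to $H_{m+n}^c$ avoids $R$. The existence of such a path is independent of $B$. Since $v\in H_m$, we have $v+H_n\subseteq H_{m+n}$ by \eqref{eq:cone}, and hence
\[
(1-p)\Delta\leq\Prob_p(\cC_v^*\not\subseteq H_{m+n})\leq\Prob_p(\cC_v^*\not\subseteq v+H_n)=\theta_n(p).
\]

\subsection{Bound on the probability of ruin}

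Set $\lambda:=(p-q)(1-p)/\theta_n(p)$. On an atom $B$ as above, \eqref{eq:stake} gives $s:=\lambda\Delta\in[0,p-q]$. Using \eqref{eq:increment} and the inequality $e^x\leq1+x+x^2$ for $|x|\leq1$, we find that on $B$,
\[
\E_q\big[e^{-\lambda(X_{t+1}-X_t)}\mid\cF_t\big]=\E_q\big[e^{s(\omega_v-p)}\big]\leq1-s(p-q)+s^2\leq1.
\]
On all other atoms, $X_{t+1}=X_t$. Thus $e^{-\lambda X_t}$ is a supermartingale under $\Prob_q$, and \eqref{eq:ruin} yields
\[
1-\theta_m(q)\leq\Prob_q(X_N=0)\leq\E_q\big[e^{-\lambda X_N}\big]\leq e^{-\lambda\Prob_p(A)}.
\]
As $\Lambda\uparrow\Z^d$, we have $\Prob_p(A)\uparrow\theta_{m+n}(p)$. This proves \eqref{eq:main}.

\subsection{Exponential decay}

Now let $p>\tilde p_c(\eta)$. We may assume that $p<1$, because $\theta_n(1)=0$. By the definition of $\tilde p_c(\eta)$, there is $q<p$ such that $\theta_m(q)\to0$ as $m\to\infty$. Fix $m\geq1$ with $1-\theta_m(q)\geq e^{-(p-q)(1-p)/2}$. Then \eqref{eq:main} gives $\theta_{m+n}(p)\leq\frac12\theta_n(p)$ for all $n\geq0$, and therefore
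\begin{equation}\label{eq:decay}
\theta_n(p)\leq\theta_0(p)\,2^{-\lfloor n/m\rfloor}.
\end{equation}

To obtain the stated bound for small $n$ as well, we check that $\theta_0(p)<1$. By \eqref{eq:decay}, there is $k$ with $d\,\theta_k(p)<1$. Since $\eta<1$, each $e_i$ is an interior point of $\cK_\eta$, so there is an integer $\ell\geq1$ with $\ell e_i-k\one\in\cK_\eta$ for all $i$. Then $\ell e_i+H_k\subseteq H_0$, and the event
\[
G:=\{\cC^*_{\ell e_i}\subseteq H_0\text{ for all }1\leq i\leq d\}
\]
has probability at least $1-d\,\theta_k(p)>0$. Setting $\omega$ equal to $1$ on the box $Q:=\{0,\dots,\ell-1\}^d$ only deletes edges, so it preserves $G$. After this change, a path from $0$ can first leave $Q$ only by stepping to a point of $\ell e_i+\N_0^d\subseteq\cC^*_{\ell e_i}$ for some $i$, so that $\cC_0^*\subseteq Q\cup\bigcup_i\cC^*_{\ell e_i}\subseteq H_0$. It follows that $1-\theta_0(p)\geq p^{|Q|}\,\Prob_p(G)>0$.

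Finally, let $\rho:=\max\{\theta_0(p),\frac12\}<1$. By \eqref{eq:decay},
\[
\theta_n(p)\leq\rho^{1+\lfloor n/m\rfloor}\leq\rho^{n/m}\qquad\text{for all }n\geq0,
\]
which is Theorem \ref{thm} with $c=m^{-1}\log(1/\rho)$. \qed

\end{document}
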